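\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\lcm}{lcm}

\title{$r$-large sets: effective recurrence and a strict hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_1,\ldots,P_d$ be special generalized polynomials of bounded degree, such as $P_i(n)=\alpha_in$, and let $S$ consist of the $s\in\N$ with $\max_i\|P_i(s)\|_{\R/\Z}>\eps$. We $2$-color $\N$ so that monochromatic arithmetic progressions with difference in $S$ have length $O(d^2\log(2d)+d\log(1/\eps))$. Even for linear $P_i$, the previous bound was doubly exponential in $d$ and linear in $1/\eps$. We also construct, for every $r\ge2$, a set that is not $(r+1)$-large although each of its finite partitions has an $r$-large part. Previously only $2$-large and $3$-large sets had been separated, by an example that does not survive partitioning.
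\end{abstract}

\section{Introduction}

Van der Waerden's theorem \cite{vdw} finds long monochromatic arithmetic progressions in any finite coloring of $\N$. Brown, Graham, and Landman \cite{bgl} asked how far their common differences can be prescribed.

\begin{definition}[$r$-Large Sets \cite{bgl}]
A set $S\subseteq\N$ is \emph{$r$-large} if every $r$-coloring of $\N$ has monochromatic progressions of every finite length with differences in $S$. It is \emph{large} if it is $r$-large for all $r$.
\end{definition}

Their Large Sets Conjecture predicted that $2$-large sets are large, so that any obstruction to largeness can be realized with two colors. Write $\|x\|$ for the distance from $x$ to $\Z$. The simplest obstruction is that $\max_{i\le d}\|\alpha_is\|>\eps$ for all $s\in S$. It was realized with two colors for $d=1$ in \cite{kra,sohail}, and for all $d$ by Alweiss \cite{bohr}: $2$-large sets are sets of Bohr recurrence. The obstructions of higher degree are as follows, where $\langle x\rangle=\lfloor x+1/2\rfloor$.

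\begin{definition}[Nil-Bohr recurrence \cite{hsy,af}]
A \emph{special generalized polynomial} of degree $w_1+\cdots+w_s$, where $w_j\in\N$, is a function
\begin{equation}\label{eq:sgp}
P(n)=\alpha_1n^{w_1}\bigl\langle\alpha_2n^{w_2}\langle\cdots\langle\alpha_sn^{w_s}\rangle\cdots\rangle\bigr\rangle,\qquad \alpha_j\in\R.
\end{equation}
A set $S$ is a set of \emph{nil-Bohr recurrence} if $\inf_{y\in S}\max_i\|P_i(y)\|=0$ for every finite family $P_1,\ldots,P_d$ of such functions.
\end{definition}

Alweiss and Farhangi \cite{af} proved that $2$-large sets are sets of nil-Bohr recurrence. In their coloring, a monochromatic $k$-term progression with difference $y$ has $\|P_i(y)\|\ll k^{-\deg P_i}$, with unspecified dependence on $d$. So the progressions it excludes have length a power of $1/\eps$. Our first result makes the length logarithmic in $1/\eps$ and polynomial in $d$.

\begin{theorem}[Main Theorem]\label{thm:main}
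For all $D\ge1$ and $r\ge2$ there is $C=C(D,r)$ with the following property. Let $P_1,\ldots,P_d$ be special generalized polynomials of degree at most $D$, and let $0<\eps<1/2$. Then $\Z$ has an $r$-coloring in which every progression of length at least
\[
C\bigl(d^2\log(2d)+d\log(1/\eps)\bigr)
\]
whose difference $y$ satisfies $\max_i\|P_i(y)\|>\eps$ contains all $r$ colors.
\end{theorem}

Unlike the coloring in \cite{af}, ours depends on $\eps$. This costs nothing in the application to recurrence.

\begin{theorem}[Main Theorem, contrapositive]
There are $c,C>0$ depending only on $D$ such that the following holds for $k\ge Cd^2\log(2d)$. Suppose that every $2$-coloring of $\N$ has a monochromatic $k$-term progression with difference in $S$. Then for any $P_1,\ldots,P_d$ as above, some $y\in S$ has $\max_i\|P_i(y)\|\le e^{-ck/d}$.
\end{theorem}

Let $k(d,\eps)$ be the least $k$ such that, for all $\alpha_1,\ldots,\alpha_d$, some $2$-coloring of $\N$ has no monochromatic $k$-term progression whose difference satisfies $\max_i\|\alpha_iy\|>\eps$. Alweiss and Farhangi \cite[Section 2]{af} record the bound $\exp((Cd\log(2d))^d)/\eps$. They ask for the true size of $k(d,\eps)$, and whether a single exponential in $d$ suffices. Theorem~\ref{thm:main} answers the second question. For fixed $d$, the first turns out to be the problem of estimating van der Waerden numbers, up to polynomial losses. Let $W^{-1}(X)$ be the least $w\ge2$ such that $\{1,\ldots,\lceil X\rceil\}$ has a $2$-coloring with no monochromatic $w$-term progression.

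\begin{theorem}\label{thm:vdw}
There is an absolute constant $C$ such that, for $d\ge1$ and $0<\eps<1/2$,
\[
W^{-1}(\eps^{-d/2})\le k(d,\eps)\le C\bigl((2d+1)\,W^{-1}(\eps^{-3d})\bigr)^{2d+1}.
\]
\end{theorem}

For $\eps\le(2d)^{-d}$, Theorem~\ref{thm:main} gives $k(d,\eps)=O(\log X)$ with $X=\eps^{-d/2}$. A bound of $o(\log X/\log\log X)$ would improve the recent lower bound $k^{ck}$ for van der Waerden numbers \cite{openai}.

Not every obstruction can be realized with two colors. Building on \cite{alweiss}, Alweiss and Farhangi \cite{af} disproved the Large Sets Conjecture with a $2$-large set that is not $3$-large, and they raised the problem of salvaging the conjecture. Two repairs suggest themselves. One is to replace $2$ by a bigger constant. The other is to assume that every finite partition of $S$ has a $2$-large part. Large sets have this property, whereas the example in \cite{af} is a union of two sets that are not $2$-large. Our second main result shows that both repairs fail, even together.

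\begin{theorem}[Strict Hierarchy]\label{thm:hier}
For every $r\ge2$ there is a set $S\subseteq\N$ that is not $(r+1)$-large, such that every finite partition of $S$ has an $r$-large part. In particular, $S$ is $r$-large.
\end{theorem}

\section{Colorings and Proof Outline}

For Theorem~\ref{thm:main} we begin as in \cite{bohr}: we divide by a highly divisible integer $L$, cut the resulting space into cells, and color the cells at random. The space is the quotient of a matrix group used in \cite{af}. In both of those papers one waits for a progression to drift across many cells, which takes a long time. We instead make the cells much smaller than $\eps/L$, and follow the progression until some cell has been visited $D+1$ times.

If that takes long, the progression has seen many cells. If it happens at an early time $T$, the progression is almost periodic. Such progressions are too numerous for a union bound, but only $T^{O(d)}$ of their cell sequences pass through any one cell, however small the cells are. So the local lemma handles all $T\gg d\log(2d)$, and the choice of $L$ excludes the smaller values.

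For Theorem~\ref{thm:hier} we work in a direct sum of blocks. In each block, a variant of the example of Alweiss \cite{alweiss} (see also Green \cite{green}) gives a set $E$ of differences, and a map to a finite set $Y$ that takes every value on each long progression with difference in $E$. Our differences lie in $E$ in one block, are arbitrary in $r-1$ later blocks, and vanish elsewhere. We color by the sum of the values of all the blocks. Using a method of Haight \cite{haight} and Ruzsa \cite{ruzsa}, we arrange that the first block can rule out any one of $r+1$ colors, whatever the other $r-1$ blocks do.

With only $r$ colors, each of $r$ successive blocks forces one more color to disappear from a coset of a certain group, until no color is left. Ramsey's theorem lets us take all the differences involved from one part of a given partition. We run this argument in the semigroup that Bergelson, Furstenberg, Hindman, and Katznelson \cite{bfhk} used to prove van der Waerden's theorem. The cosets are an algebraic substitute for the fibers over the nilfactor in \cite{ghswy}. They come from a commutator argument familiar from subdirect products of groups (see \cite{bhms}).

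\section{The Proof of the Main Theorem}

Implied constants depend only on $D$. We first fix one polynomial $P$ as in \eqref{eq:sgp} and recall its matrix encoding from \cite{af}.

Let $U$ be the group of real upper unitriangular $(s+1)\times(s+1)$ matrices, and $\Gamma$ its subgroup of integer matrices. Entries will always mean entries above the diagonal. Give position $(a,b)$ the weight $w_{ab}=w_a+\cdots+w_{b-1}\le D$. Let $\cH$ be the group of upper unitriangular matrices over $\R[t]$ whose $(a,b)$ entry has degree at most $w_{ab}$, and let $\cH_\Z$ be the subgroup with integer coefficients. Listing coefficients identifies $\cH$ with $\R^{O(1)}$. The formula
\[
(AB)_{ab}=A_{ab}+B_{ab}+\sum_{a<c<b}A_{ac}B_{cb}
\]
gives the following facts, the first by induction on $b-a$.
\begin{itemize}
\item Each coset $A\Gamma$ has a unique element $\{A\}$ with entries in $[0,1)$. Each coset $p\cH_\Z$ has an element with coefficients in $[0,1)$.
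\item Taking the coefficient of $t^{w_{ab}}$ in each position is a homomorphism $\tau:\cH\to U$.
\item For $L>0$, multiplying each $(a,b)$ entry by $L^{w_{ab}}$ is an automorphism $\delta_L$ of $U$.
\end{itemize}
Let $g(x)\in U$ have entries $g(x)_{a,a+1}=-\alpha_ax^{w_a}$, and all other entries zero. If $\gamma\in\Gamma$ has last column $(z_1,\ldots,z_{s+1})$, so that $z_{s+1}=1$, then $(g(y)\gamma)_{a,s+1}=z_a-\alpha_ay^{w_a}z_{a+1}$. If these numbers all have size less than $1/2$, then $z_a=\langle\alpha_ay^{w_a}z_{a+1}\rangle$ for each $a$. Hence
\begin{equation}\label{eq:recover}
\text{if some matrix in $g(y)\Gamma$ has all entries in $[-\eps,\eps]$, then }\|P(y)\|\le\eps.
\end{equation}

Fix $N\in\N$. The \emph{cell} of $A\in U$ is the matrix obtained by rounding the entries of $\{A\}$ down to multiples of $1/N$. For $T\ge2$, the \emph{$T$-itinerary} of $p\in\cH$ is the sequence of cells of $p(0),\ldots,p(T-1)$. It depends only on $p\cH_\Z$. Call an itinerary \emph{repetitive} if some cell occurs in it at least $D+1$ times.

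\begin{lemma}\label{lem:cube}
As $p$ ranges over a cube of side $1/N$ in $\cH$ on which all coefficients are $O(1)$, only $T^{O(1)}$ different $T$-itineraries occur. Consequently there are at most $(NT)^{O(1)}$ $T$-itineraries in all.
\end{lemma}

\begin{proof}
For $p$ in the cube and $0\le t<T$, the matrix $p(t)^{-1}\{p(t)\}\in\Gamma$ has entries of size at most $T^{O(1)}$. Consider the functions $p\mapsto N(p(t)\gamma)_{ab}$ for all $t,a,b$ and all $\gamma\in\Gamma$ of this size. Their integer parts determine the itinerary. There are $T^{O(1)}$ of these functions, each is affine in the coefficients of $p$, and each varies by at most $T^{O(1)}$ on the cube. So the itinerary is constant on each face of an arrangement of $T^{O(1)}$ hyperplanes in $\R^{O(1)}$, and there are $T^{O(1)}$ faces. For the last claim, cover the unit cube by $N^{O(1)}$ small cubes.
\end{proof}

\begin{lemma}\label{lem:factor}
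There is $C_1=C_1(D)\ge D$ such that the following holds when $N\ge T^{C_1}$. Suppose that $p\in\cH$ has the cell $B$ at integer times $0\le t_0<\cdots<t_D<T$, and put $\Delta=\prod_{i<j}(t_j-t_i)$. Then $p=QR$ with $Q,R\in\cH$, where $\Delta R$ has integer coefficients and $Q-B$ has coefficients $O(T^D/N)$.
\end{lemma}

\begin{proof}
Define $Q$ and $R$ entry by entry, by Lagrange interpolation in degree at most $D$, from
\[
Q(t_i)=\{p(t_i)\},\qquad R(t_i)=\{p(t_i)\}^{-1}p(t_i)\in\Gamma.
\]
The Lagrange basis polynomials have coefficients in $\Delta^{-1}\Z$ of size $O(T^D)$. This gives both claims about coefficients.

We show by induction on $b-a$ that $p_{ab}=(QR)_{ab}$ and that $Q_{ab},R_{ab}$ have degree at most $w_{ab}$. By the inductive hypothesis, $p_{ab}-\sum_{a<c<b}Q_{ac}R_{cb}$ has degree at most $w_{ab}$. It agrees with $Q_{ab}+R_{ab}$ at $D+1$ points, and so everywhere. Thus in degrees above $w_{ab}$, the coefficients of $Q_{ab}$ and $R_{ab}$ are negatives of each other. They are multiples of $1/\Delta\ge T^{-D^2}$ of size $O(T^D/N)$, so they vanish if $C_1$ is large.
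\end{proof}

The next count is independent of $N$, which is the key point.

\begin{lemma}\label{lem:local}
If $N\ge T^{C_1}$, then at most $T^{O(1)}$ repetitive $T$-itineraries contain any given cell.
\end{lemma}

\begin{proof}
There are $T$ choices for a time $t$ at which the given cell occurs. Factor $p=QR$ by Lemma~\ref{lem:factor}. After multiplying $p$ and $R$ on the right by an element of $\cH_\Z$, the coefficients of $R$ lie in $[0,1)\cap\Delta^{-1}\Z$. This leaves $T^{O(1)}$ choices for $R$, and $p$ now has coefficients $O(1)$.

We have $\{p(t)\}=Q(t)R(t)\gamma$ for some $\gamma\in\Gamma$ with entries of size at most $T^{O(1)}$, so there are $T^{O(1)}$ choices for $\gamma$. Once $R$ and $\gamma$ are chosen, the given cell determines $Q(t)$, and hence $B$, to within $T^{O(1)}/N$. So there are $T^{O(1)}$ choices for $B$. Finally $p$ is within $O(T^D/N)$ of $BR$, so it lies in one of $T^{O(1)}$ cubes to which Lemma~\ref{lem:cube} applies.
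\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_2$ large in terms of $D$ and $r$, and then $C_3$ larger still. Put
\[
T_0=\lceil C_3d\log(2d)\rceil,\quad L=\lcm(1,\ldots,T_0)^{D^2},\quad N=\lceil e^{C_2T_0}/\eps\rceil,\quad k=\lceil C_2d\log N\rceil.
\]
Then $k$ has the size claimed in the theorem. As $d\le T_0\le\log N$, we have $k\le2C_2(\log N)^2$, so $N\ge k^{C_1}$ when $C_3$ is large. Also $L\le4^{D^2T_0}$, since $\lcm(1,\ldots,n)\le4^n$.

Let $g_i$ be the matrix function attached to $P_i$. The \emph{joint cell} of $n\in\Z$ is the $d$-tuple of cells of $g_1(n/L),\ldots,g_d(n/L)$. We color the joint cells independently and uniformly with $r$ colors, and give each integer the color of its joint cell.

Consider a progression $x+ty$, $0\le t<k$, with $\max_i\|P_i(y)\|>\eps$. Its joint cells are given by the itineraries of $p_i(t)=g_i((x+ty)/L)$. Say that it \emph{stops at $T\le k$} if $T$ is least such that some joint cell occurs $D+1$ times among the first $T$ terms. In that case all $d$ of the $T$-itineraries are repetitive.

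We claim that it cannot stop at $T\le T_0$. If it did, we could factor each $p_i=Q_iR_i$ by Lemma~\ref{lem:factor}, with $\Delta\mid L$. Since $\tau(p_i)=g_i(y/L)$, we would have
\[
g_i(y)=\delta_L(\tau(Q_i))\,\delta_L(\tau(R_i)).
\]
The second factor is an integer matrix. The first has entries $O(L^DT_0^D/N)$, which are at most $\eps$ in size by the choice of $C_2$. So \eqref{eq:recover} would give $\|P_i(y)\|\le\eps$ for all $i$, a contradiction.

If the progression does not stop, put $T=k$. In either case let $e$ be the set of joint cells of its first $T$ terms, so $|e|\ge T/(D+1)$. There are finitely many such sets $e$, and it suffices that each receives every color. Put $\lambda=(1-1/r)^{-1/2}$ and $x_e=r\lambda^{-|e|}$. The probability that $e$ misses a color is at most $x_e\lambda^{-|e|}$. By Lemmas~\ref{lem:local} and~\ref{lem:cube}, each joint cell $v$ satisfies
\[
\sum_{e\ni v}x_e\le r\sum_{T>T_0}T^{O(d)}\lambda^{-T/(D+1)}+r(Nk)^{O(d)}\lambda^{-k/(D+1)}\le1-\frac1\lambda,
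\]
where we used $k\le N$ and the choices of $C_3$ and $C_2$. Therefore
\[
\Pr(e\text{ misses a color})\le x_e\prod_{v\in e}\Bigl(1-\sum_{e'\ni v}x_{e'}\Bigr)\le x_e\prod_{e'\cap e\ne\emptyset}(1-x_{e'}).
\]
This is the hypothesis of the Lov\'asz local lemma (\cite{el}, in the form of \cite[Lemma 5.1.1]{as}). So with positive probability no $e$ misses a color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vdw}]
For the lower bound, put $b=\lceil1/\eps\rceil-1\ge2$, so that $b<1/\eps\le b^2$, and take $\alpha_i=b^{-i}$. If $0<y<b^d$ and $i$ is least with $b^i\nmid y$, then $\|\alpha_iy\|\ge1/b>\eps$. Hence $k(d,\eps)\ge W^{-1}(b^d)\ge W^{-1}(\eps^{-d/2})$.

For the upper bound, put $w=W^{-1}(\eps^{-3d})$, $v=(2d+1)w$, and $L=\lcm(1,\ldots,v^{2d})$. If $L>1/\eps$, then $\log(1/\eps)\le2v^{2d}$, and Theorem~\ref{thm:main} gives $k(d,\eps)=O(v^{2d+1})$. Otherwise put $M=\lceil1/\eps\rceil$, so that $LM\le\eps^{-3}$. Let $a(n)<(LM)^d$ be the integer whose digits in base $LM$ are
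\[
\lfloor M\alpha_in\rfloor-LM\lfloor\alpha_in/L\rfloor\qquad(1\le i\le d).
\]
Give $n$ the color of $a(n)+1$ in a $2$-coloring of $\{1,\ldots,(LM)^d\}$ with no monochromatic $w$-term progression.

Suppose that $\max_i\|\alpha_iy\|>\eps$. By Dirichlet's theorem, some $1\le q\le v^{2d}$ has $\|qM\alpha_iy\|\le1/v$ and $\|q\alpha_iy/L\|\le1/v$ for all $i$. Along $n=x+jqy$, $0\le j<v$, each of the $2d$ floors above is then an affine function of $j$, apart from at most one jump. So $a(n)$ is affine in $j$ on some run of $w$ consecutive values. If it were constant there, each $q\alpha_iy$ would be within $1/M$ of $L\Z$, and $q\mid L$ would give $\|\alpha_iy\|\le\eps$ for all $i$. So the run is not monochromatic, and $k(d,\eps)\le v^{2d+1}$.
\end{proof}

\section{The Proof of the Strict Hierarchy}

Fix $r\ge2$. We build the example in a rational vector space and then move it to $\N$.

\subsection{The coloring}

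The proof of the first lemma adapts the iteration of Haight and Ruzsa \cite{haight,ruzsa}.

\begin{lemma}\label{lem:veto}
There are a finite abelian group $A$, a set $Y\subseteq A$, and a coloring $\chi:A\to\{0,\ldots,r\}$ with the following property. For every $z\in A$ and every color $\gamma$, some $y_1\in Y$ satisfies $\chi(z+y_1+y_2+\cdots+y_r)\ne\gamma$ for all $y_2,\ldots,y_r\in Y$.
\end{lemma}

\begin{proof}
Let $\F$ be a finite prime field with more than $r+1$ elements. We consider pairs $(A,\phi)$, where $A$ is a finite vector space over $\F$ and $\phi$ is any map from $\Omega=\{0,\ldots,r\}\times A$ to $A$. A \emph{clash} is an array $(\omega_{\gamma j})_{0\le\gamma\le r,\,1\le j\le r}$ of elements of $\Omega$, with first column of the form $\omega_{\gamma1}=(\gamma,z_\gamma)$, such that the $r+1$ sums
\begin{equation}\label{eq:rows}
z_\gamma+\phi(\omega_{\gamma1})+\cdots+\phi(\omega_{\gamma r})
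\end{equation}
are equal. It suffices to find a pair with no clash. Indeed, with $Y=\phi(\Omega)$, the sets
\[
H_\gamma=\{z+\phi(\gamma,z)+y_2+\cdots+y_r:z\in A,\ y_j\in Y\}
\]
then have empty intersection, and we give $a\in A$ any color $\gamma$ with $a\notin H_\gamma$.

Given $(A,\phi)$, we will build $(A',\phi')$ so that each of its clashes projects to a clash of $(A,\phi)$ with strictly fewer distinct entries. Starting from $A=\{0\}$, no clash can survive $r(r+1)$ such steps.

Fix a clash $\kappa$ of $(A,\phi)$, and let $n_{\gamma\beta}$ count the occurrences of $\omega_{\beta1}$ in row $\gamma$. Then $n_{\beta\beta}\ge1$ and $\sum_\beta n_{\gamma\beta}\le r$. Start with $I=\{0,\ldots,r\}$, and repeatedly delete from $I$ an index $\beta$ for which $(n_{\gamma\beta})_{\gamma\in I}$ is constant, and hence positive. If all indices were deleted, the last one $\gamma$ would have $n_{\gamma\beta}\ge1$ for all $r+1$ values of $\beta$, which is impossible. So we reach a nonempty $I$ such that $(n_{\gamma\beta})_{\gamma\in I}$ is nonconstant, also as a vector over $\F$, for each $\beta\in I$. A vector space over $\F$ is not a union of $r+1$ proper subspaces. Hence there is $u\in\F^I$ with
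\[
\sum_{\gamma\in I}u_\gamma=0,\qquad v_\beta:=\sum_{\gamma\in I}u_\gamma n_{\gamma\beta}\ne0\quad(\beta\in I).
\]
Pick $\beta_0\in I$. For $\xi\in\F$, set $\psi_\kappa(\omega_{\beta1},\xi)=(1_{\beta=\beta_0}-u_\beta\xi)/v_\beta$ when $\beta\in I$, and $\psi_\kappa(\omega,\xi)=0$ for all other $\omega\in\Omega$.

Now let $\mathcal K$ be the set of all clashes. Put $A'=A\times\F^{\mathcal K}$, so that $\Omega'=\Omega\times\F^{\mathcal K}$, and define
\[
\phi'\bigl(\omega,(\xi_\kappa)_\kappa\bigr)=\bigl(\phi(\omega),(\psi_\kappa(\omega,\xi_\kappa))_\kappa\bigr).
\]
A clash of $(A',\phi')$ projects to some $\kappa\in\mathcal K$. Suppose that the two have equally many distinct entries. Then all entries lying over $\omega_{\beta1}$ coincide. Call their $\kappa$-coordinate $x_\beta$. The $\kappa$-coordinate of the sum \eqref{eq:rows} for $\phi'$ is $\sigma_\gamma=x_\gamma+\sum_{\beta\in I}n_{\gamma\beta}\psi_\kappa(\omega_{\beta1},x_\beta)$, and
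\[
\sum_{\gamma\in I}u_\gamma\sigma_\gamma=\sum_{\beta\in I}\bigl(u_\beta x_\beta+v_\beta\psi_\kappa(\omega_{\beta1},x_\beta)\bigr)=1.
\]
But the $\sigma_\gamma$ are equal and $\sum u_\gamma=0$, a contradiction.
\end{proof}

Let $V=\bigoplus_{i\in\N}\Q$ and $\Lambda=\bigoplus_{i\in\N}\Z$. For $\theta,\eta>0$, define
\[
E=\Bigl\{v\in V:\text{ for some $i$, }\ \theta<\|v_i\|<2\theta\ \text{ and }\ \sum_{j\ne i}\|v_j\|^2<\eta\Bigr\}.
\]
This set and the function $F$ below are variants of those in \cite{alweiss,green}.

\begin{lemma}\label{lem:clock}
There are $\theta\in(0,1/4)$, $\eta>0$, $k\in\N$, and a $\Lambda$-periodic map $f:V\to Y$ that takes every value of $Y$ on each $k$-term progression with difference in $E$.
\end{lemma}

\begin{proof}
Put $Q=100|Y|$, $\theta=Q^{-2}$, $k=2Q^3+1$, and $\eta=1/(20k^2Q)$. Cut $\R/\Z$ into equal arcs labeled by $Y$. Let $f(x)$ be the label of the arc containing $F(x)=\sum_j(\cos2\pi x_j-1)$.

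Let $v\in E$ have distinguished coordinate $i$. By periodicity we may assume that $|v_j|=\|v_j\|$ for all $j$. Apply Taylor's theorem in the coordinates $j\ne i$. It gives $a,b\in\R$ such that, for $0\le t<k$, the value $F(x+tv)$ is within $2\pi^2k^2\eta\le1/Q$ of $\cos2\pi(x_i+tv_i)+a+bt$. Choose an integer $1\le q\le Q$ and $|\beta|\le1/Q$ with $qb\equiv\beta\pmod1$. For integers $0\le s\le2Q^2$, the value $F(x+sqv)$ is then within $1/Q$, modulo $1$, of
\[
h(s)=\cos2\pi(x_i+sqv_i)+a+\beta s.
\]
The cosine has period at most $Q^2$ in $s$, so it equals $1,-1,1$ at three equally spaced real points of $[0,2Q^2]$. The second difference of $h$ at these points is $4$. Hence $h([0,2Q^2])$ is an interval of length at least $2$, and modulo $1$ it contains the midpoint of every arc. As $|h'|\le14/Q$, rounding $s$ to an integer puts $F(x+sqv)$ within $8/Q$ of that midpoint, and so inside the arc.
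\end{proof}

Let $G=\bigoplus_{j\in\N}V_j$, where $V_j$ is a copy of $V$ containing copies $E_j$ and $\Lambda_j$ of $E$ and $\Lambda$. Writing $x^{(j)}$ for the component of $x$ in $V_j$, define
\[
S^*=\bigcup_{j_1<\cdots<j_r}\bigl(E_{j_1}+V_{j_2}+\cdots+V_{j_r}\bigr),\qquad c^*(x)=\chi\Bigl(\sum_j\bigl(f(x^{(j)})-f(0)\bigr)\Bigr).
\]

\begin{proposition}\label{prop:upper}
The $(r+1)$-coloring $c^*$ is invariant under adding integer vectors, and it has no monochromatic $k$-term progression with difference in $S^*$.
\end{proposition}

\begin{proof}
The invariance is inherited from $f$. Along such a progression, the argument of $\chi$ is $z+y_1(t)+\cdots+y_r(t)$, where $z$ is constant and $y_a(t)\in Y$ is the value of $f$ in block $j_a$. By Lemma~\ref{lem:clock}, $y_1(t)$ takes every value in $Y$. So by Lemma~\ref{lem:veto}, for each color there is a term that does not have it.
\end{proof}

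\subsection{A lemma on nilpotent groups}

For a map $\ell$ from an abelian group to a group, put $\partial_h\ell(x)=\ell(x+h)\ell(x)^{-1}$. The next lemma is an exact algebraic counterpart of the nil-Bohr recurrence proved in \cite{alweiss,green}.

\begin{lemma}\label{lem:nil}
Let $K\ge2$ and let $L$ be a nilpotent group of class less than $K$. Let $\ell:\Q\to L$ satisfy $\ell(0)=1$ and $\partial_{h_1}\cdots\partial_{h_K}\ell\equiv1$ for all $h_1,\ldots,h_K$. Then there are $m\in\N$ and $b_0,\ldots,b_{m-1}\in\Q$ with
\begin{equation}\label{eq:shape}
\theta<\|b_0\|<2\theta,\qquad\sum_{i>0}\|b_i\|^2<\eta,
\end{equation}
such that $t\mapsto\ell(b_0t)\cdots\ell(b_{m-1}t)$ lies in the subgroup of $L^\Z$ generated by the maps $t\mapsto\ell(ct)$, $c\in\Z$.
\end{lemma}

\begin{proof}
Fix a prime $m>K^2$ with $4\theta^2/(m-1)<\eta$. For each prime $p\equiv1\pmod m$, take an integer $\zeta$ of multiplicative order $m$ modulo $p$. The points $(a\zeta^i/p)_{0\le i<m}$, $a\in\Z$, form a subgroup of the torus $\{x\in(\R/\Z)^m:\sum x_i=0\}$. A nontrivial character of this torus is given by a nonconstant $\xi\in\Z^m$. The polynomial $\sum\xi_iX^i$ is coprime to the irreducible polynomial $1+X+\cdots+X^{m-1}$, so they share a root modulo only finitely many primes. Thus the character is nontrivial on our subgroup for large $p$, and by Weyl's criterion the subgroups equidistribute as $p\to\infty$. The point $\frac{3\theta}2(1,-\frac1{m-1},\ldots,-\frac1{m-1})$ lies on the torus and satisfies \eqref{eq:shape}. So we can fix $p$ and $a$ such that $b_i=a\zeta^i/p$ satisfy \eqref{eq:shape}. This depends only on $\zeta$ modulo $p$.

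Let $\Phi\le L^\Z$ be generated by the maps $\ell_c(t)=\ell(ct/p)$, $c\in\Z$. The substitution $t\mapsto nt$ gives an endomorphism $\delta_n$ of $\Phi$ with $\delta_n\ell_c=\ell_{nc}$. Our goal is to show that $\varphi=\ell_a\ell_{a\zeta}\cdots\ell_{a\zeta^{m-1}}$ lies in $\delta_p\Phi$, for a suitable $\zeta$ in its residue class.

The map $c\mapsto\ell_c$ has trivial $K$th derivatives. So in the abelianization of $\Phi$, written additively, Newton's formula gives $\ell_c=\sum_{j=1}^{K-1}\binom cjv_j$, where $v_j$ is the $j$th difference at $0$. Taking the $j$th difference of $c\mapsto\ell_{nc}$ shows that $\delta_nv_j=n^jv_j$ modulo the $v_{j'}$ with $j'>j$. The $h$th lower central factor of $\Phi$ is generated by the commutators $[v_{j_1},\ldots,v_{j_h}]$, which are multilinear. Filter each factor by the value of $j_1+\cdots+j_h$. We obtain a central series $\Phi=\Phi_0\ge\cdots\ge\Phi_M=1$, preserved by every $\delta_n$, and integers $1\le e_i\le K^2$, such that
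\begin{equation}\label{eq:weights}
\delta_n\text{ acts on }\Phi_i/\Phi_{i+1}\text{ by raising to the power }n^{e_i}.
\end{equation}

By \eqref{eq:weights} and centrality, the $p^{e_i}$th power of an element of $(\delta_p\Phi)\Phi_i$ lies in $(\delta_p\Phi)\Phi_{i+1}$. So with $s=\sum e_i$, the subgroup $\Psi$ generated by all $p^s$th powers lies in $\delta_p\Phi$. It is normal and preserved by every $\delta_n$. We now work in $\Phi/\Psi$, where it suffices to prove that $\varphi=1$.

If $\psi:\Z\to\Phi/\Psi$ and $\partial_1\psi$ has period $n$, then so does $\partial_n\psi$. Hence $\psi(x+jn)=(\partial_n\psi(x))^j\psi(x)$, and $\psi$ has period $p^sn$. It follows that $c\mapsto\ell_c$ has period $p^{sK}$ in $\Phi/\Psi$. Replace $\zeta$ by $\zeta^{p^{sK}}$. This preserves its residue modulo $p$ and makes $\zeta^m\equiv1\pmod{p^{sK}}$. Then
\[
\delta_\zeta\varphi=\ell_{a\zeta}\cdots\ell_{a\zeta^m}=\ell_a^{-1}\varphi\,\ell_a.
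\]
If $\varphi$ lies in the image of $\Phi_i$, this identity and \eqref{eq:weights} put $\varphi^{\zeta^{e_i}-1}$ in the image of $\Phi_{i+1}$. Since $1\le e_i<m$, the exponent is prime to $p$, so $\varphi$ itself lies in that image. By induction $\varphi=1$.
\end{proof}

\subsection{Progressions in $r$-colorings}

\begin{proposition}\label{prop:lower}
Let $K\ge2$. Every finite partition of $S^*$ has a part $C$ such that each $r$-coloring of $G$ has a monochromatic $K$-term progression with difference in $C$.
\end{proposition}

We use the compact right topological semigroup $\beta G$ of ultrafilters on the discrete group $G$. We write its operation as a product, so $X\in xx'$ means $\{g:X-g\in x'\}\in x$. Its identity is $0\in G$. Idempotents are ordered by $e'\le e$ if $e'e=ee'=e'$. We need two standard facts \cite[Chapters 1, 2, 4]{hs}.
\begin{itemize}
\item The closure in $(\beta G)^n$ of a subgroup of $G^n$ is a compact right topological semigroup.
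\item In any compact right topological semigroup $\Sigma$, below each idempotent there is a minimal idempotent. If $\iota$ is a minimal idempotent, then $\iota\Sigma\iota$ is a group with identity $\iota$.
\end{itemize}

Fix a minimal idempotent $u\in\beta G$, and let $\cG$ be the group $u(\beta G)u$. For a subgroup $B\le G$, let $\Sigma(B)$ be the closure in $(\beta G)^{K+1}$ of
\[
\{(b;\,a,a+b,\ldots,a+(K-1)b):a\in G,\ b\in B\}.
\]
We index the coordinates by $\infty,0,\ldots,K-1$, and reserve $t$ for the finite indices. By the definition of closure,
\begin{equation}\label{eq:closure}
\begin{gathered}
\text{if }(\sigma;x_0,\ldots,x_{K-1})\in\Sigma(G),\ C\in\sigma,\text{ and }X\in x_t\text{ for all }t,\\
\text{then $X$ contains a $K$-term progression with difference in $C$.}
\end{gathered}
\end{equation}
The $\infty$-coordinate of any element of $\Sigma(B)$ contains $B$. Also $\Sigma(B)$ contains $(0;x,\ldots,x)$ for every $x\in\beta G$. Choose a minimal idempotent $\iota_B$ of $\Sigma(B)$ below $(0;u,\ldots,u)$. By the minimality of $u$, it has the form $\iota_B=(w_B;u,\ldots,u)$. Let $H_B$ be the group $\iota_B\Sigma(B)\iota_B$, and write $w_j=w_{V_j}$.

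\begin{lemma}\label{lem:normal}
For each $j$ there is a normal subgroup $\cN_j$ of $\cG$ such that:
\begin{enumerate}
\item[(i)] $(w_j;n_0,\ldots,n_{K-1})\in\Sigma(G)$ for all $n_0,\ldots,n_{K-1}\in\cN_j$;
\item[(ii)] $(\sigma_j;h_{j,0},\ldots,h_{j,K-1})\in\Sigma(G)$ for some ultrafilter $\sigma_j\ni E_j$ and some $h_{j,t}\in\cN_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\iota=\iota_{V_j}$ and $H=H_{V_j}$. Let $\cN_j$ consist of those $g\in\cG$ such that, for every $t$, replacing the $t$-coordinate of $\iota$ by $g$ gives an element of $H$. This is a subgroup satisfying (i). It is normal, because $H$ contains $\iota(0;g,\ldots,g)\iota=(w_j;g,\ldots,g)$ for every $g\in\cG$.

Let $\mathbf e_1,\mathbf e_2,\ldots$ be the standard basis of $V_j$, and fix a nonprincipal ultrafilter on $\N$. For $\alpha\in\Q$, let $\bar\alpha\in\beta G$ be the limit of $\alpha\mathbf e_i$ along it, and put $\ell(\alpha)=u\bar\alpha u\in\cG$. For $(a,b)\in\Q^2$, the tuple
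\[
Z(a,b)=\bigl(\bar b;\ \bar a,\ \overline{a+b},\ \ldots,\ \overline{a+(K-1)b}\bigr)
\]
lies in $\Sigma(V_j)$, and it lies in $\Sigma(\Lambda_j)$ if $b\in\Z$. Put $T(a,b)=\iota Z(a,b)\iota\in H$. Consider the pairwise independent linear forms $\lambda_\infty(a,b)=b$ and $\lambda_t(a,b)=a+tb$. For each index $s$, the $s$-coordinate of $T(v)$ depends only on $\lambda_s(v)$, and it is the identity if $\lambda_s(v)=0$. The $t$-coordinate is $\ell(\lambda_t(v))$.

Fix $t$, and list the other indices as $s_1,\ldots,s_K$. Given $\alpha,\alpha_1,\ldots,\alpha_K\in\Q$, choose $v_i\in\Q^2$ with $\lambda_{s_i}(v_i)=0$ and $\lambda_t(v_i)=\alpha_i$. The iterated commutator $[T(v_1),\ldots,T(v_K)]$ and the derivative $\partial_{v_1}\cdots\partial_{v_K}T(\alpha,0)$ both lie in $H$, and both are trivial in every coordinate $s_i$. Their $t$-coordinates are
\[
[\ell(\alpha_1),\ldots,\ell(\alpha_K)]\qquad\text{and}\qquad\partial_{\alpha_1}\cdots\partial_{\alpha_K}\ell(\alpha).
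\]
As $t$ was arbitrary, these two elements belong to $\cN_j$. So the image of $\ell$ in $\cG/\cN_j$ generates a nilpotent group of class less than $K$, and Lemma~\ref{lem:nil} applies. It gives $b_0,\ldots,b_{m-1}$ satisfying \eqref{eq:shape}, and a product $\psi(t)=\prod_i\ell(c_it)^{\pm1}$ with $c_i\in\Z$, such that
\[
h_{j,t}:=\ell(b_0t)\cdots\ell(b_{m-1}t)\,\psi(t)\in\cN_j\quad\text{for all }t.
\]

Multiplying $Z(0,b_i)$ on both sides by $(0;u,\ldots,u)$ shows that $(\bar b_i;(\ell(b_it))_t)\in\Sigma(G)$. For $c\in\Z$, the group $H_{\Lambda_j}$ contains $\iota_{\Lambda_j}Z(0,c)\iota_{\Lambda_j}$, whose $t$-coordinate is $\ell(ct)$. So it contains an element $(\nu;(\psi(t))_t)$, and $\Lambda_j\in\nu$. The product of these $m+1$ tuples is $(\sigma_j;(h_{j,t})_t)$, where $\sigma_j=\bar b_0\cdots\bar b_{m-1}\nu$. This ultrafilter contains
\[
\{b_0\mathbf e_{n_0}+\cdots+b_{m-1}\mathbf e_{n_{m-1}}:n_0<\cdots<n_{m-1}\}+\Lambda_j,
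\]
which is a subset of $E_j$ by \eqref{eq:shape}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $j_1<\cdots<j_r$, the ultrafilter $\sigma_{j_1}w_{j_2}\cdots w_{j_r}$ contains $E_{j_1}+V_{j_2}+\cdots+V_{j_r}$, so it contains exactly one part of the partition. By Ramsey's theorem, there are a part $C$ and indices $j_1<\cdots<j_{2r-1}$ such that
\[
C\in\tau_a:=\sigma_{j_a}w_{j_{a+1}}\cdots w_{j_{a+r-1}}\qquad(1\le a\le r).
\]
Suppose that a coloring of $G$ with colors $1,\ldots,r$ has no monochromatic $K$-term progression with difference in $C$. Give each ultrafilter the color of the class that it contains. Put $\cM_a=\cN_{j_a}\cdots\cN_{j_r}$ and $\cM_{r+1}=\{u\}$. These are normal subgroups of $\cG$.

We claim that for each $1\le a\le r+1$, some coset $\cM_ag$ has no element of color less than $a$. This is trivial for $a=1$. Suppose that it holds for some $a\le r$, and consider the $K$ cosets $h_{j_a,t}\cM_{a+1}g\subseteq\cM_ag$. Take any elements
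\[
x_t=h_{j_a,t}\,n_{a+1,t}\cdots n_{r,t}\,g,\qquad n_{b,t}\in\cN_{j_b},
\]
of these cosets, and put $n_{b,t}=u$ for $b>r$. By Lemma~\ref{lem:normal},
\[
\bigl(\tau_a;(x_t)_t\bigr)=\bigl(\sigma_{j_a};(h_{j_a,t})_t\bigr)\cdot\prod_{b=a+1}^{a+r-1}\bigl(w_{j_b};(n_{b,t})_t\bigr)\cdot(0;g,\ldots,g)\in\Sigma(G).
\]
By \eqref{eq:closure}, the $x_t$ cannot all have color $a$. Since they were chosen freely, one of the $K$ cosets has no element of color $a$. This proves the claim for $a+1$. For $a=r+1$ the claim gives an ultrafilter with no color, a contradiction.
\end{proof}

\subsection{Passing to the integers}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Call a subset of an abelian group \emph{$n$-robust} if, given any $n$ colorings of the group with $r$ colors, some element of the subset is the difference of a monochromatic $n$-term progression in each of them. By pulling back colorings, we see that homomorphic images of $n$-robust sets are $n$-robust.

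Fix $n\ge2$. The set $S^*$ is $n$-robust, since otherwise sorting its elements by a coloring in which they fail would contradict Proposition~\ref{prop:lower}. By compactness of the space of colorings, some finite $S^*_n\subseteq S^*$ is $n$-robust. It lies in a subgroup $G'=(\frac1N\Z)^I$, where $I$ is a finite set of coordinates of $G$. It is also $n$-robust in $G'$, because a coloring of $G'$ can be copied to every coset.

Take large distinct primes $p_i$, $i\in I$. Choose integers $m_i$ with $m_i\equiv\lfloor p_i/N\rfloor\pmod{p_i}$ and $p_{i'}\mid m_i$ for $i'\ne i$. Define homomorphisms $\mu:G'\to\Z$ and $\rho:\Z\to G$ by
\[
\mu(v)=\sum_{i\in I}Nv_im_i,\qquad\rho(x)=(x/p_i)_{i\in I}.
\]
Modulo integer vectors, $\rho(\mu(v))$ equals $(v_iN\lfloor p_i/N\rfloor/p_i)_{i\in I}$. This vector has the same support as $v$, and it tends to $v$ as the primes grow. Since $E$ is defined by strict inequalities, we can choose the primes so that it lies in $S^*$ for every $v\in S_n^*$.

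Put $T_n=\{|\mu(v)|:v\in S^*_n\}$ and $c_n=c^*\circ\rho$. Then $T_n$ is $n$-robust in $\Z$. By Proposition~\ref{prop:upper}, $c_n$ has period $q_n=\prod p_i$ and has no monochromatic $k$-term progression with difference in $T_n$. In particular $0\notin T_n$. Note that $k$ does not depend on $n$.

Let $M_2=1$, and let $M_{n+1}$ be a multiple of $q_nM_n$ greater than $2kM_n\max T_n$. Define
\[
S=\bigcup_{n\ge2}M_nT_n,\qquad c(x)=\sum_{n\ge2}\bigl(c_n(\lfloor x/M_n\rfloor)-c_n(0)\bigr)\bmod(r+1)\quad(x\in\N).
\]
For each $x$ the sum is finite. Consider a $2k$-term progression with difference in $M_nT_n$. The summands with index less than $n$ are constant on it, by periodicity. It spans less than $M_{n+1}$, so $\lfloor x/M_{n+1}\rfloor$ is constant on some $k$ consecutive terms. On these terms all summands with index greater than $n$ are constant too, while the summand with index $n$ is not. So the progression is not monochromatic, and $S$ is not $(r+1)$-large.

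Finally, suppose that $S=C_1\cup\cdots\cup C_q$ and no $C_i$ is $r$-large. Then for some $n\ge\max(q,2)$ there is, for each $i$, an $r$-coloring of $\N$ with no monochromatic $n$-term progression with difference in $C_i$. Limits of translates give colorings of $\Z$ with the same property. This is impossible, because $M_nT_n\subseteq S$ is $n$-robust.
\end{proof}

\section{Further Directions}

We have not determined how $k(d,\eps)$ depends on $d$. The term $d^2\log(2d)$ in Theorem~\ref{thm:main} comes from making $L$ divisible by all integers up to about $d\log(2d)$, and we do not know whether $k(d,\eps)=O(d\log(1/\eps))$ in all ranges. Nor do we know whether the exponent $2d+1$ in Theorem~\ref{thm:vdw} can be replaced by an absolute constant.

It also remains open whether every $2$-large set is a set of topological recurrence. By \cite{bohr}, a counterexample would give a negative answer to Katznelson's Question, which asks whether Bohr recurrence implies topological recurrence. The colorings in Theorem~\ref{thm:hier} are only shown to avoid long progressions, so they do not decide this.

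\end{document}
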